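\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\saw}[1]{\Big(\!\!\Big(#1\Big)\!\!\Big)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{atheo}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\begin{document}

\title{A global product for a Borcherds form}
\author{Claude}
\date{Autonomous unpublished manuscript}
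\maketitle

Let $M$ be an even lattice in a rational quadratic space $V$ of signature $(n,2)$, with quadratic form $Q(x)=\frac12(x,x)$ and hermitian domain $D$. Let $F=\sum_m c(m)q^m$ be a weakly holomorphic modular form of weight $1-\frac n2$ for the Weil representation of $M$, with $c(m)$ integral for $m\le0$. Borcherds \cite{Bo98} attached to $F$ a meromorphic modular form $\Psi(F)$ on $D$, which has a product expansion near each point boundary component. When $V$ contains an isotropic plane $U$, Kudla \cite{Ku} proved a second formula,
$$\Psi(F)=\kappa\,q_2^{I_0}\,\Psi_0\,P .$$
Here $\Psi_0$ is a finite product of eta and theta functions, and $P$ is an infinite product that tends to $1$ at the boundary component of $U$. The formula is proved only near that component, and $\kappa$ is an unspecified number of absolute value $1$. How $\kappa$ depends on $U$ is left as an open question in \cite{Ku}.

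We remove both limitations, for all $n\ge2$ and all $M$, $F$ and $U$. The product $P$ cannot converge everywhere if $\Psi(F)$ has a zero or a pole, and we find its exact region of absolute convergence. Our main result replaces $P$ by a Weierstrass product over special divisors which converges on \emph{all} of $D$. We also compute the ratio of any two of the constants $\kappa$.

The result is easiest to state when $M$ is unimodular and $n>2$. Then $n$ is even and $F$ is scalar valued. Write $M=L_0+(\Z e_1+\Z e_1')+(\Z e_2+\Z e_2')$, with $L_0$ positive definite and two hyperbolic planes, and let $U=\Q e_1+\Q e_2$. The points of $D$ are represented by the vectors
$$w=w_0+\tau_1e_1'+e_2'-\tau_2e_1+(\tau_1\tau_2-Q(w_0))e_2$$
with $\tau_1$ in the upper half-plane $\HH$ and $Y=\Im\tau_1\Im\tau_2-Q(\Im w_0)>0$. With $e(t)=e^{2\pi it}$ and $q_i=e(\tau_i)$, Kudla's infinite product is
$$P=\prod_{a>0}\ \prod_{b\in\Z}\ \prod_{x_0\in L_0}\big(1-q_2^aq_1^b\,e(-(x_0,w_0))\big)^{c(ab-Q(x_0))}.$$
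Let $s_x$ denote the reflection in a vector $x$, and let
$$E_n(t)=(1-t)\exp\Big(t+\frac{t^2}2+\dots+\frac{t^{n/2-1}}{n/2-1}\Big)$$
be the Weierstrass primary factor of genus $\frac n2-1$.

\begin{atheo}
Let $\sigma$ be any point of the lower half-plane, and put $u=e_1-\sigma e_2$. Then, on the whole of $D$,
$$\Psi(F)(w)=\kappa\,q_2^{I_0}\,\Psi_0(\tau_1,w_0)\prod_{\substack{x\in(M\smallsetminus U^\perp)/\pm1\\ Q(x)>0}}E_n\bigg(\frac{(w,u)}{(s_xw,u)}\bigg)^{c(-Q(x))}.$$
The product is taken first within the cosets of $U$, then within the cosets of $U^\perp$, and then over these cosets. It converges normally at each stage. The product $P$ converges absolutely if and only if $Y$ exceeds the order of the pole of $F$.
\end{atheo}

Only the principal part of $F$ enters the new product, and its value does not depend on $\sigma$. For arbitrary lattices the formula is Theorem~\ref{main} when $n\ge3$ and Theorem~\ref{main2} when $n=2$. The region of convergence of $P$ is given in Theorem~\ref{region}. The constants are determined in Theorem~\ref{constants}. Their ratios are roots of unity, given by Dedekind--Rademacher sums and finite sums over walls. The same formulas give the multiplier system of $\Psi(F)$.

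The proof starts from the observation that the function $P$ does not depend on the basis of $M\cap U$, although its individual factors do. Kudla's theorem, applied to all bases, therefore gives the polar part at every cusp of each Fourier--Jacobi coefficient of $\log P$. We rebuild these coefficients as Poincar\'e series and sum over the Fourier--Jacobi index first. By the Lipschitz formula, this sum produces the factors $E_n$. Trivial estimates for the remaining sum fail by a logarithm. The cancellation we need comes from the theta transformation law when $n\ge3$, and from Weil's bound for Kloosterman sums when $n=2$.

Products at $1$-dimensional cusps go back, for lattices that split two hyperbolic planes, to Borcherds \cite{Bo95} and Gritsenko--Nikulin \cite{GN}. Kudla's general formula has been applied in \cite{BHKRY} and \cite{DSW}, and Hofmann \cite{Ho} carried his method over to unitary groups. All these expansions are local. The best general region of convergence that I know of is Bruinier's \cite[Theorem 3.22]{Br}, for the product at a point boundary component. It is $Y>m_{\max}$, where $m_{\max}$ is the order of the pole of $F$, so the `if' in the last sentence of Theorem~A is essentially his. The constants of absolute value $1$ appear in the work of Howard and Madapusi Pera \cite{HM} and in \cite[\S6]{BHKRY}. There they are controlled by arithmetic arguments, for sufficiently divisible $F$, but as far as I know they are not evaluated.

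The Poincar\'e series we use are a two-variable form of those of Rademacher and Niebur \cite{Ni73,Ni74}. For Jacobi forms such series are known as Farey tails \cite{DMMV,MM}. The factor $E_n$ was suggested by the Green functions of Bruinier \cite{Br} and Oda--Tsuzuki \cite{OT}: if $u$ is replaced by $\bar w$, then $-\log E_n$ becomes a multiple of the summand of their series, at the spectral parameter where that series ceases to converge. For the constants we combine Borcherds' wall crossing with the classical transformation law of generalized eta functions \cite{Sch}.

Section 1 fixes coordinates, and Section 2 recalls Kudla's theorem and states our results. Section 3 studies the Fourier--Jacobi coefficients of $\log P$, and Section 4 proves the global formulas. Section 5 gives examples. In Section 6 we find where the local products converge and compare those attached to different cusps.

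\section{Coordinates and frames}

\subsection{The Siegel domain}
Let $\widetilde D$ be one component of $\{w\in V(\C)\mid Q(w)=0,\ (w,\bar w)<0\}$, so that $D=\widetilde D/\C^\times$. Fix a rational Witt decomposition $V=U+V_0+U'$ with $\dim U=2$. Fix a basis $e_1,e_2$ of $M\cap U$ such that $(w,e_1)/(w,e_2)\in\HH$ on $\widetilde D$, and let $e_1',e_2'$ be the dual basis of $U'$. We always write
$$x=x_0+a_1e_1'+a_2e_2'+\la_1e_1+\la_2e_2,\qquad Q(x)=Q(x_0)+a_1\la_1+a_2\la_2 .$$
Put $\Lambda=M\cap V_0$. If $x\in M^\vee$, then $a_i=(x,e_i)\in\Z$ and $x_0\in\Lambda^\vee$.

A point of $D$ has a unique representative with $(w,e_2)=1$, namely
$$w=w_0+\tau_1e_1'+e_2'-\tau_2e_1+(\tau_1\tau_2-Q(w_0))e_2 .$$
Our $\tau_2$ is the coordinate $\tau_2'$ of \cite{Ku}. Put $v_i=\Im\tau_i$ and $y_0=\Im w_0$. Then $D$ is defined by $v_1>0$ and
$$Y:=v_1v_2-Q(y_0)=-Q(\Im w)=-\tfrac14(w,\bar w)>0 .$$
If $a_2=0$, $a_1=a\neq0$ and $Q(x)=m$, then
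\begin{align}
-(x,w)&=a\tau_2-(x_0,w_0)+a^{-1}(Q(x_0)-m)\tau_1-\la_2,\label{pair}\\
-\Im(x,w)&=\frac{aY}{v_1}+\frac{v_1}{a}\,Q\Big(x_0-\frac{a\,y_0}{v_1}\Big)-\frac{mv_1}{a}.\label{impair}
\end{align}

\subsection{Change of basis}\label{basis}
For $\g=\left(\begin{smallmatrix}p&p'\\ r&s\end{smallmatrix}\right)\in\SL_2(\Z)$, put $e_1^\g=pe_1+p'e_2$, $e_2^\g=re_1+se_2$ and $j_\g=r\tau_1+s$. A superscript $\g$ indicates that an object is formed with this basis and the same Witt decomposition. Thus $w^\g=w/j_\g$, and
\begin{equation}\label{change}
\tau_1^\g=\g\tau_1,\qquad w_0^\g=\frac{w_0}{j_\g},\qquad \tau_2^\g=\tau_2-\frac{rQ(w_0)}{j_\g},\qquad \frac{Y^\g}{v_1^\g}=\frac Y{v_1}.
\end{equation}
Let $\Gamma_\infty\subset\SL_2(\Z)$ be the subgroup $r=0$. For $a\ge1$ and $m\in\Q$, let
$$X_\g(a,m)=\{x\in M^\vee\mid (x,e_2^\g)=0,\ (x,e_1^\g)=a,\ Q(x)=m\}/\Z e_2^\g .$$
The first two conditions say that $(a_1,a_2)=a(s,-r)$. In this way the pairs $(\Gamma_\infty\g,a)$ correspond bijectively to the nonzero vectors $(a_1,a_2)\in\Z^2$ taken up to sign.

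We fix an integer $N_0\ge1$ with two properties. First, $N_0\la_i\in\Z$ for all $x\in M^\vee$. Second, for $\g\in\Gamma(N_0)$, the isometry that sends $e_i$ to $e_i^\g$, preserves $U'$ and is trivial on $V_0$ preserves every coset of $M$ in $M^\vee$. Any sufficiently divisible integer will do.

\subsection{Frames}
Let $F$ be as in the introduction, of weight $k=1-\frac n2$ and type $\rho_M$. We regard $c(m)$ as a function on $M^\vee/M$ and set
$$\mu(x)=c(-Q(x))(x),\qquad x\in M^\vee .$$
Then $\mu(-x)=\mu(x)$, and $\mu(x)\in\Z$ if $Q(x)\ge0$. Let $m_{\max}\ge0$ be the order of the pole of $F$, so that $\mu(x)=0$ if $Q(x)>m_{\max}$. The Borcherds form $\Psi=\Psi(F)$ is a meromorphic function on the connected double cover of $\widetilde D$, homogeneous of degree $-\mu(0)/2$. It is defined up to one constant of absolute value $1$, which we fix.

A \emph{frame} $\cE$ consists of the following data:
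\begin{itemize}
\item a Witt decomposition and a basis $e_1,e_2$ as above;
\item a component $W_0$ of the complement in $V_0(\R)$ of the finitely many hyperplanes $x_0^\perp$, where $x\in M^\vee\cap U^\perp$, $x_0\ne0$ and $\mu(x)\neq0$;
\item a square root of the function $(w,e_2)$ on the double cover.
\end{itemize}
In a frame, $\Psi$ is evaluated at the point where this square root is $1$. The last choice is irrelevant if $\mu(0)$ is even. The frame $\cE^\g$ has the basis $e_1^\g,e_2^\g$, the same $W_0$, and the square root $j_\g^{1/2}(w,e_2)^{1/2}$. Powers of complex numbers are principal values unless stated otherwise.

\section{The Borcherds lift and its products}

\subsection{Kudla's formula}
Let $B_1(t)=t-\frac12$ and $B_2(t)=t^2-t+\frac16$. For $\la=(\la_1,\la_2)$ with $0\le\la_i<1$, and with $\zeta=z+\la_1\tau+\la_2$, put
$$G_\la(z,\tau)=e\big(\tfrac12B_2(\la_1)\tau+B_1(\la_1)z\big)\prod_{b\ge0}\big(1-e(b\tau+\zeta)\big)\prod_{b\ge1}\big(1-e(b\tau-\zeta)\big).$$
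Let $\eta_\la(\tau)$ be $G_\la(0,\tau)$, modified as follows when $\la_1=0$: the factor $1-e(\la_2)$ is replaced by its absolute value if $\la_2\ne0$, and is omitted if $\la_2=0$. Thus $\eta_0=\eta^2$. We define $\log\eta_\la$ as $\pi iB_2(\la_1)\tau$ plus the principal logarithms of the other factors, and we use it to define powers of $\eta_\la$.

Let $\cA$ be the finite set of $x\in(M^\vee\cap U^\perp)/(M\cap U)$ with $\mu(x)\ne0$, represented by vectors with $0\le\la_i<1$. Let $\cA^0$ and $\cA^+$ be the subsets where $x_0=0$ and where $(x_0,W_0)>0$. Put
\begin{align*}
\Psi_0&=\prod_{x\in\cA^0}\eta_\la(\tau_1)^{\mu(x)/2}\prod_{x\in\cA^+}G_\la\big((x_0,w_0),\tau_1\big)^{\mu(x)},\\
P&=\prod_{\substack{x\in M^\vee/\Z e_2\\ a_2=0,\ a_1>0}}\big(1-e(-(x,w))\big)^{\mu(x)},\\
I_0&=-\sum_m\ \sum_{x\in(M^\vee\cap U^\perp)/(M\cap U)}c(-m)(x)\,\sigma_1(m-Q(x)).
\end{align*}
Here $\sigma_1$ is the divisor sum, with $\sigma_1(0)=-\frac1{24}$ and $\sigma_1=0$ off $\Z_{\ge0}$. We say that $P$ converges absolutely if $\sum|\mu(x)\,e(-(x,w))|<\infty$.

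Kudla's theorem \cite[Theorem 2.1, Corollary 2.3]{Ku} is the following statement. \emph{There is a constant $\kappa(\cE)$ of absolute value $1$ such that, for $(\tau_1,w_0)$ in a compact set and $v_2$ sufficiently large, $P$ converges absolutely and}
\begin{equation}\label{kudla}
\Psi(w)=\kappa(\cE)\,q_2^{I_0}\,\Psi_0(\tau_1,w_0)\,P(w),\qquad q_2^{I_0}=e(I_0\tau_2).
\end{equation}
By the triple product identity, the theta quotient attached to $x$ in \cite{Ku} is $-i\,e(\frac12\la_2(\la_1-1))\,G_\la$. So our normalization differs from the one there by an explicit root of unity. It has the advantage of fixing all representatives and square roots.

\subsection{A global product formula}
For $t\in\C\smallsetminus(-\infty,0]$, define
$$E_n(t)=\exp\bigg(\sum_{\substack{0<\alpha<n/2\\ \alpha\in n/2+\Z}}\frac{t^\alpha}\alpha\bigg)\cdot
\begin{cases}1-t&\text{if $n$ is even,}\\[3pt] \dfrac{1-\sqrt t}{1+\sqrt t}&\text{if $n$ is odd.}\end{cases}$$
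This function is holomorphic, its only zero is a simple zero at $t=1$, and
\begin{equation}\label{logE}
E_n(t)=\exp\bigg(-\sum_{\alpha\in n/2+\Z_{\ge0}}\frac{t^\alpha}{\alpha}\bigg)\qquad\text{for }|t|<1 .
\end{equation}
Let $\sigma$ lie in the lower half-plane $\HH^-$, and put $u=e_1-\sigma e_2$. For $x\in M^\vee\smallsetminus U^\perp$ with $Q(x)>0$, let
$$t_x=\frac{(w,u)}{(s_xw,u)}=\bigg(1-\frac{(a_1-a_2\sigma)\,(x,w)}{Q(x)\,(\tau_1-\sigma)}\bigg)^{-1}.$$
We will see in Lemma~\ref{tx} that $t_x$ is finite and avoids $(-\infty,0]$. Hence $E_n(t_x)$ is holomorphic on $D$, and its divisor is the hypersurface $(x,w)=0$.

We say that a product of meromorphic functions $f_i$ converges \emph{normally} if, on each compact set, $\sum\sup|f_i-1|$ is finite once finitely many factors are omitted.

\begin{theo}\label{main}
Let $n\ge3$. For every frame $\cE$, the identity
$$\Psi(w)=\kappa(\cE)\,q_2^{I_0}\,\Psi_0(\tau_1,w_0)\prod_{(a_1,a_2)\in(\Z^2\smallsetminus0)/\pm1}\bigg(\prod_{x_0\in\Lambda^\vee}\bigg(\prod_{\la_1,\la_2}E_n(t_x)^{\mu(x)}\bigg)\bigg)$$
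holds on all of $D\times\HH^-$. The innermost product runs over the $\la_1,\la_2$ for which $x\in M^\vee$ and $Q(x)>0$. Each of the three products converges normally on $D\times\HH^-$.
\end{theo}

For $n=2$ one more factor appears. Let $h$ be a function on $\HH$ that is invariant under a subgroup $\Gamma$ of finite index in $\SL_2(\Z)$. Its \emph{regularized mean} $\langle h\rangle$ is the limit of its hyperbolic averages over $\Gamma\backslash\HH$, with shrinking horoball neighborhoods of the cusps removed. Nonconstant Fourier modes integrate to zero over closed horocycles. So for weakly holomorphic $h$ the mean exists, and it depends neither on $\Gamma$ nor on the relative sizes of the horoballs. It is therefore invariant under $\GL_2^+(\Q)$. In particular, when $n=2$ we obtain a function $\langle F\rangle$ on $M^\vee/M$.

\begin{theo}\label{main2}
Let $n=2$. For $x\in X_\g(a,m)$, put $Z_x(\tau)=a\big(\tau_2-\frac{\la_1\tau+\la_2}{a_1-a_2\tau}\big)$. Then, on all of $D\times\HH^-$,
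\begin{multline*}
\Psi(w)=\kappa(\cE)\,q_2^{I_0}\,\Psi_0(\tau_1)\prod_{a\ge1}\ \prod_{x\in X_1(a,0)}\big(1-q_2^a\,e(-\la_2)\big)^{\langle F\rangle(x)}\\
\times\prod_{r\ge0}\bigg(\prod_{s}\ \prod_{a\ge1,\ m>0}\ \prod_{x\in X_\g(a,m)}\bigg(\frac{1-e(Z_x(\tau_1))}{1-e(Z_x(\sigma))}\bigg)^{\mu(x)}\bigg).
\end{multline*}
Here $(r,s)$ runs over the bottom rows of representatives $\g$ for $\Gamma_\infty\backslash\SL_2(\Z)$. Each $\g$ contributes finitely many factors, and the infinite products converge normally.
\end{theo}

\subsection{The region of convergence of $P$}
For $\g$ with $r>0$, write $F(\tau)=(r\tau+s)^{-k}\sum_mc_\g(m)\,e(m\g\tau)$. Thus $c_\g(m)=\rho_M(\g)^{-1}c(m)$. For $R>0$ and $x\in M^\vee$, consider the finite sum
$$A_R(x)=\sum_{r\ge1}r^{n/2-1}\sum_{s\in(\Z/r\Z)^\times}e\Big(-Rrp-\frac{sQ(x)}r\Big)\,c_\g(-Rr^2)(x),$$
where $\g$ is any matrix with bottom row $(r,s)$. The function $A_R$ is periodic on $M^\vee$. It vanishes unless $R=m/r^2$ with $c(-m)\ne0$. Let $R(e_2)$ be the largest $R$ for which $A_R$ is not identically zero on $M^\vee\cap e_2^\perp$, and let $R(e_2)=0$ if there is no such $R$.

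\begin{theo}\label{region}
The product $P$ converges absolutely at $w\in D$ if and only if $Y>R(e_2)$. In this region the convergence is locally uniform, and \eqref{kudla} holds.
\end{theo}

\begin{rem}\label{generic}
(1) We always have $R(e_2)\le m_{\max}$. Moreover, $A_{m_{\max}}$ is a nonzero multiple of the finite Fourier transform of $c(-m_{\max})$. So $R(e_2)=m_{\max}$ if the values of $c(-m_{\max})$ have nonzero sum, as one sees by taking $x=0$. The same holds if $(e_2,M)=\Z$, because $M^\vee\cap e_2^\perp$ then maps onto $M^\vee/M$. Thus Theorem~A follows from Theorems~\ref{main} and~\ref{region}.

(2) If $R(e_2)=0$, then every component of the divisor of $\Psi$ has the form $(x,w)=0$ with $x\in e_2^\perp$. The divisor is invariant under an arithmetic group that acts irreducibly on $V$, so it is empty. Hence, whenever $\Psi$ has a zero or a pole, a global formula requires factors different from those of $P$.
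\end{rem}

\subsection{The constants}
Given a frame $\cE$ and $x\in e_2^\perp$, write $x\succ_\cE0$ if
$$a_1>0,\qquad\text{or}\quad a_1=0,\ \la_1<0,\qquad\text{or}\quad a_1=\la_1=0,\ (x_0,W_0)<0 .$$
The Weyl vector of the frame is
$$\varrho_\cE=-I_0\,e_1'+\sum_{x\in\cA^+}\mu(x)B_1(\la_1)\,x_0+\frac14\sum_{x\in\cA}\mu(x)B_2(\la_1)\,e_1 .$$
For $\g$ with $r>0$, let $\la'\in[0,1)^2$ be congruent to $\la\g^{-1}$ modulo $\Z^2$. These are the coordinates of $x\in\cA$ in the frame $\cE^\g$. Put
$$\Phi_\la(\g)=\frac{pB_2(\la_1')+sB_2(\la_1)}r-2\sum_{b\bmod r}\saw{\frac{\la_1'+b}r}\saw{p\,\frac{\la_1'+b}r+\la_2'}-\frac12\,\mathbf 1_{\la=0},$$
where $(\!(\,\cdot\,)\!)$ is the sawtooth function, which vanishes on $\Z$. Finally, let $B^*(\la)=B_1(\la_2)$ if $\la_1=0$, and $B^*(\la)=0$ otherwise.

\begin{theo}\label{constants}
(i) Suppose that the frames $\cE$ and $\cF$ have the same vector $e_2$ and the same square root. Then the set
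$$\cW=\{x\in(M^\vee\cap e_2^\perp)/\Z e_2\mid\mu(x)\ne0,\ x\succ_\cE0,\ -x\succ_\cF0\}$$
is finite and consists of vectors with $Q(x)>0$. With $e_2'$ taken from $\cE$,
$$\frac{\kappa(\cE)}{\kappa(\cF)}=e\bigg((\varrho_\cF,e_2')+\sum_{x\in\cW}\mu(x)\Big(\frac12+(x,e_2')\Big)\bigg).$$
(ii) For $\g\in\SL_2(\Z)$ with $r>0$,
$$\frac{\kappa(\cE)}{\kappa(\cE^\g)}=e\bigg(\frac14\sum_{x\in\cA^0}\mu(x)\Phi_\la(\g)+\frac12\sum_{x\in\cA^+}\mu(x)\big(\Phi_\la(\g)+B^*(\la')-B^*(\la)\big)\bigg).$$
(iii) Changing the square root multiplies $\kappa$ by $(-1)^{\mu(0)}$. Up to this change, any two frames are joined by at most four steps, each of which is either as in (i) or of the form $\cE\mapsto\cE^\g$. Hence every ratio $\kappa(\cE)/\kappa(\cF)$ is a root of unity, determined by (i) and (ii).

(iv) Let $\varphi$ be an isometry preserving $M$, $F$ and $\widetilde D$, lifted to the double cover. Then $\Psi(\varphi w)=\kappa(\varphi\cE)\kappa(\cE)^{-1}\,\Psi(w)$.
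\end{theo}

\section{Fourier--Jacobi expansions}

For $a,l\ge1$ and $m\in\Q$, let
$$S_\g(a,l,m)=\sum_{x\in X_\g(a,m)}\mu(x)\,e(-l(x,w^\g)).$$
This sum depends only on the coset $\Gamma_\infty\g$, and it is $q_2^{al}$ times a function of $(\tau_1,w_0)$. For $v_2$ large, \eqref{impair} allows us to expand the logarithm of each factor of $P$. We obtain
\begin{equation}\label{logP}
\log P=-\sum_{N\ge1}\phi_N,\qquad\phi_N=\sum_{al=N}\frac1l\sum_{m\in\Q}S_1(a,l,m).
\end{equation}
Since $c(m)=O(e^{C\sqrt m})$ as $m\to\infty$, the series for each $\phi_N$ converges absolutely on all of $D$.

For $\nu\in\Lambda^\vee/N\Lambda$, put
$$\theta_{N,\nu}=q_2^N\sum_{\omega\in\nu+N\Lambda}e\big(N^{-1}Q(\omega)\tau_1-(\omega,w_0)\big).$$
These are $q_2^N$ times the Jacobi theta series of the even lattice $(\Lambda,NQ)$, which has rank $n-2=-2k$. They are linearly independent as functions of $w_0$. By \eqref{change} and the theta transformation law, the vector $\theta_N=(\theta_{N,\nu})_\nu$ satisfies
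\begin{equation}\label{theta}
\theta_N^\g=j_\g^{-k}\,T_N(\g)\,\theta_N ,
\end{equation}
where the matrix $T_N(\g)$ is unitary, and is $\pm1$ for $\g$ in a congruence subgroup. When $n=2$, we simply have $\theta_N=q_2^N$ and $T_N=1$.

\begin{lem}\label{decomp}
Let $N=al$. There are constants $\beta_\nu(\g,a,l,m)$ such that
\begin{equation}\label{Sdec}
S_\g(a,l,m)=j_\g^{-k}\,e\Big(-\frac{lm}a\g\tau_1\Big)\sum_\nu\beta_\nu(\g,a,l,m)\,\theta_{N,\nu}.
\end{equation}
For $m>0$ and $w$ in a compact subset of $D$, we have, uniformly in $\g$, $a$, $l$ and $m$,
\begin{equation}\label{Sbound}
S_\g(a,l,m)\ll N^{n-2}\,|j_\g|^{n/2-1}\exp\bigg(-2\pi l\Big(\frac{aY}{v_1}-\frac{mv_1}{a|j_\g|^2}\Big)\bigg).
\end{equation}
\end{lem}

\begin{proof}
First let $\g=1$. By \eqref{pair},
$$S_1(a,l,m)=e\Big(-\frac{lm}a\tau_1\Big)\,q_2^N\sum_{\omega\in\Lambda^\vee}\beta(\omega)\,e\big(N^{-1}Q(\omega)\tau_1-(\omega,w_0)\big),$$
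where $\beta(\omega)$ is the sum of $\mu(x)e(-l\la_2)$ over the $x\in X_1(a,m)$ with $lx_0=\omega$. These $x$ differ by rational multiples of $e_2$, so they are distinct modulo $M$. Hence $|\beta(\omega)|$ is at most the $\ell^1$-norm $\|c(-m)\|$. For $b\in\Lambda$, the map
$$x\mapsto x+ab-\big((x,b)+aQ(b)\big)e_1$$
permutes $X_1(a,m)$. It preserves $\la_2$ and the class of $x$ modulo $M$, and it adds $Nb$ to $lx_0$. So $\beta(\omega)$ depends only on $\omega$ modulo $N\Lambda$. This gives \eqref{Sdec} for $\g=1$.

For general $\g$, apply this argument in the frame $\cE^\g$ and use \eqref{theta}. We get \eqref{Sdec}. Because $T_N(\g)$ is unitary, we also get
$$|\beta_\nu(\g,a,l,m)|\le[\Lambda^\vee:N\Lambda]^{1/2}\|c(-m)\|\ll N^{n/2-1}\qquad(m>0).$$
Finally, completing the square gives
$$\sum_\nu|\theta_{N,\nu}|\le e^{-2\pi NY/v_1}\sum_{\omega\in\Lambda^\vee}e^{-2\pi v_1Q(\omega-Ny_0/v_1)/N}\ll N^{n/2-1}e^{-2\pi NY/v_1},$$
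and \eqref{Sbound} follows.
\end{proof}

\begin{lem}\label{allcusps}
For every $\g$ we have $P^\g=P$ when $v_2$ is large. Moreover $\phi_N=\sum_\nu h_{N,\nu}(\tau_1)\theta_{N,\nu}$, where, for every $\g\in\SL_2(\Z)$,
\begin{equation}\label{hexp}
h_{N,\nu}(\tau)=(r\tau+s)^{-k}\sum_{al=N}\frac1l\sum_m\beta_\nu(\g,a,l,m)\,e\Big(-\frac{lm}a\g\tau\Big).
\end{equation}
Each $h_{N,\nu}$ is a weakly holomorphic modular form of weight $k$, with multiplier $\pm1$, on a congruence subgroup. If $n=2$, it is invariant under $\Gamma(N_0)$.
\end{lem}

\begin{proof}
Compare \eqref{kudla} for $\cE$ and for $\cE^\g$. The number $I_0$ is the same for both, and $\tau_2^\g-\tau_2$ does not depend on $\tau_2$. So $P^\g/P$ does not depend on $\tau_2$. Both $\log P$ and $\log P^\g$ tend to $0$ as $v_2\to\infty$, so they are equal.

Comparing coefficients of $q_2^N$ shows that $S_1$ may be replaced by $S_\g$ in \eqref{logP}. Now \eqref{hexp} follows from \eqref{Sdec} and the independence of the $\theta_{N,\nu}$. If $\g\in\Gamma(N_0)$ and $T_N(\g)=\pm1$, then $\beta_\nu(\g,a,l,m)=\pm\beta_\nu(1,a,l,m)$ by the choice of $N_0$. This is the transformation law, and \eqref{hexp} shows that $h_{N,\nu}$ is meromorphic at every cusp.
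\end{proof}

\section{A computation of the global product}

\subsection{The innermost product}
For $x$ representing an element of $X_\g(a,m)$ with $m>0$, put
$$Z=-(x,w^\g),\qquad\delta=\frac ma(\g\tau_1-\g\sigma)=\frac{m\,(\tau_1-\sigma)}{a\,j_\g\,(r\sigma+s)} .$$
Subtracting $be_2^\g$ from $x$ replaces $Z$ by $Z+b$. By \eqref{impair} in the frame $\cE^\g$, and by \eqref{change},
\begin{equation}\label{ImZ}
\Im Z\ge\frac{aY}{v_1}-\frac ma\Im\g\tau_1=\frac{aY}{v_1}-\frac{mv_1}{a|j_\g|^2}.
\end{equation}

\begin{lem}\label{tx}
We have $t_x=\delta/(Z+\delta)$, and both $\delta$ and $Z+\delta$ lie in $\HH$.
\end{lem}

\begin{proof}
The formula follows from $a_1-a_2\sigma=a(r\sigma+s)$ and $(x,w)=-j_\g Z$. The second assertion follows from \eqref{ImZ} and $\Im\g\sigma<0$.
\end{proof}

For $\Re y>0$, let
$$g(y)=\frac1{\Gamma(n/2)}\int_0^ye^{-t}t^{n/2-1}\,dt=e^{-y}\sum_{\alpha\in n/2+\Z_{\ge0}}\frac{y^\alpha}{\Gamma(\alpha+1)} .$$
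The integral shows that $|g(y)|\le|y|^{n/2}/\Gamma(\frac n2+1)$. For $\delta$ and $Z+\delta$ in $\HH$, put
$$E_n^*(Z,\delta)=\prod_{b\in\Z}E_n\Big(\frac\delta{Z+\delta+b}\Big)\quad(n\ge3),\qquad E_2^*(Z,\delta)=\frac{1-e(Z)}{1-e(Z+\delta)} .$$
The product converges normally by \eqref{logE}, since $n/2>1$.

\begin{lem}\label{lipschitz}
If $n\ge2$ and $Z,\delta\in\HH$, then
$$E_n^*(Z,\delta)=\exp\bigg(-\sum_{l\ge1}\frac1l\,e(lZ)\,g(-2\pi il\delta)\bigg).$$
\end{lem}

\begin{proof}
For $n=2$ this is clear, since $g(y)=1-e^{-y}$. Let $n\ge3$. Both sides are holomorphic in $Z\in\HH$, so we may assume that $\Im Z>|\delta|$. Then \eqref{logE} applies to every factor, and all the sums below converge absolutely. The numbers $-i\delta$ and $-i(Z+\delta+b)$ lie in the right half-plane, so the principal power of their quotient is the quotient of their principal powers. The Lipschitz formula gives, for $\alpha>1$,
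$$\frac1\alpha\sum_{b\in\Z}\Big(\frac{\delta}{Z+\delta+b}\Big)^\alpha=\sum_{l\ge1}\frac1l\,e(l(Z+\delta))\,\frac{(-2\pi il\delta)^\alpha}{\Gamma(\alpha+1)} .$$
Now sum over $\alpha\in\frac n2+\Z_{\ge0}$ and use the series for $g$.
\end{proof}

\subsection{Poincar\'e series}
For $\sigma=\bar\tau$, the next lemma is the standard expression of a form of negative weight as a Maass--Poincar\'e series, cf.\ \cite[\S1.3]{Br}. We include the proof.

\begin{lem}\label{poincare}
Let $n\ge3$. Let $h$ be a weakly holomorphic form of weight $k=1-\frac n2$, with unitary multiplier, on a subgroup of finite index in $\SL_2(\Z)$. Write $h(\tau)=(r\tau+s)^{-k}\sum_\xi b_\g(\xi)\,e(-\xi\g\tau)$ for $\g\in\SL_2(\Z)$. Then, on $\HH\times\HH^-$,
$$h(\tau)=\sum_{\g\in\Gamma_\infty\backslash\SL_2(\Z)}(r\tau+s)^{-k}\sum_{\xi>0}b_\g(\xi)\,e(-\xi\g\tau)\,g\big(-2\pi i\xi(\g\tau-\g\sigma)\big).$$
\end{lem}

\begin{proof}
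Only finitely many $\xi>0$ occur, and for these the $b_\g(\xi)$ are bounded. So the term indexed by $\g$ is $O(|r\tau+s|^{-1-n/2})$ on compact sets, and the sum $H(\tau,\sigma)$ is holomorphic. A holomorphic function on $\HH\times\HH^-$ is determined by its values on $\sigma=\bar\tau$. It therefore suffices to show that $f(\tau)=h(\tau)-H(\tau,\bar\tau)$ vanishes.

Put $v=\Im\tau$. The map $h\mapsto f$ commutes with the weight $k$ action of $\SL_2(\Z)$, so $f$ transforms like $h$. The function $v^k\partial_{\bar\tau}\big(e(-\xi\tau)g(4\pi\xi v)\big)$ is a constant multiple of $e(-\xi\bar\tau)$. Hence every term is harmonic of weight $k$, and $\partial_\tau(v^k\partial_{\bar\tau}f)=0$.

As $v\to\infty$, the term with $r=0$ differs from the principal part of $h$ by $o(1)$. The other terms contribute $O\big(v^{n/2}\sum_{r>0,\,s}|r\tau+s|^{-1-n/2}\big)=O(1)$. Thus $f$ is bounded at $\infty$, and likewise at each cusp. Since $k<0$, the invariant function $v^k|f|^2$ tends to $0$ at the cusps.

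If $f\ne0$, then $v^k|f|^2$ has a positive maximum. Near a maximum point write $f=e^\psi$. The differential equation becomes $\psi_{\tau\bar\tau}+\psi_{\bar\tau}(\psi_\tau+\frac k{2iv})=0$. At the maximum we have $\psi_\tau+\frac k{2iv}=-\overline{\psi_{\bar\tau}}$. At that point, therefore,
$$\partial_\tau\partial_{\bar\tau}\log(v^k|f|^2)=2|\psi_{\bar\tau}|^2-\frac k{4v^2}>0,$$
which is impossible at a maximum.
\end{proof}

Apply Lemma~\ref{poincare} to each $h_{N,\nu}$, using the expansions \eqref{hexp}. Multiply by $\theta_{N,\nu}$, sum over $\nu$, and use \eqref{Sdec}. For $n\ge3$ this gives
\begin{equation}\label{farey}
\phi_N=\sum_{\g\in\Gamma_\infty\backslash\SL_2(\Z)}\ \sum_{al=N}L(\g,a,l),\qquad L(\g,a,l)=\frac1l\sum_{m>0}S_\g(a,l,m)\,g(-2\pi il\delta).
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
We work on a compact subset of $D\times\HH^-$. Fix $(a_1,a_2)$, with corresponding pair $(\g,a)$. For given $x_0$, the vectors $x$ with $Q(x)>0$ and $\mu(x)\ne0$ form a bounded number of classes modulo $\Z e_2^\g$. By Lemma~\ref{tx}, each class contributes $E_n^*(Z,\delta)^{\mu(x)}$. So the innermost product converges normally, and the middle product is
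$$\Pi(\g,a)=\prod_{m>0}\ \prod_{x\in X_\g(a,m)}E_n^*(Z,\delta)^{\mu(x)} .$$
By \eqref{impair}, $\Im Z$ grows quadratically with $x_0$. By Lemma~\ref{lipschitz}, $E_n^*(Z,\delta)=1+O(e^{-2\pi\Im Z})$ once $\Im Z\ge1$. Thus $\Pi(\g,a)$ converges normally.

We have $a|j_\g|=|a_1-a_2\tau_1|$. So all but finitely many pairs $(\Gamma_\infty\g,a)$ satisfy
\begin{equation}\label{good}
2m_{\max}v_1^2\le Ya^2|j_\g|^2
\end{equation}
throughout the compact set. For such a pair, \eqref{ImZ} gives $\Im Z\ge aY/2v_1$ for every factor. Lemma~\ref{lipschitz} then yields
$$\Pi(\g,a)=\exp\Big(-\sum_{l\ge1}L(\g,a,l)\Big).$$
Since $\delta\ll|j_\g|^{-2}$, we have $g(-2\pi il\delta)\ll l^{n/2}|j_\g|^{-n}$. Together with \eqref{Sbound}, this shows that
$$L(\g,a,l)\ll(al)^{2n}\,e^{-\pi alY/v_1}\,|j_\g|^{-1-n/2}.$$
Because $1+\frac n2>2$, these bounds are summable over $\Gamma_\infty\g$, $a$ and $l$. So the outer product converges normally, and it defines a meromorphic function on $D\times\HH^-$.

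If $(\tau_1,w_0)$ lies in a compact set and $v_2$ is large, then \eqref{good} holds for every pair. The whole product is then $\exp(-\sum L(\g,a,l))$, and the triple sum converges absolutely. Group its terms according to $N=al$. By \eqref{farey} and \eqref{logP}, the product equals $P$. By \eqref{kudla}, the two sides of the asserted identity agree on a nonempty open set, and hence everywhere.\qed

\begin{rem}
The grouping of the factors is needed. Fix $\g$, $a$ and $m$, and represent each class in $X_\g(a,m)$ by an $x$ with $0\le\Re Z<1$. Then $|t_{x+be_2^\g}|\asymp(1+|b|+Q(x_0))^{-1}$. Since $x_0$ runs over cosets of a lattice of rank $n-2$, the sum of the $|t|^{n/2}$ diverges logarithmically.
\end{rem}

\subsection{Signature $(2,2)$}
Now let $n=2$, so that $k=0$. The series in Lemma~\ref{poincare} no longer converges absolutely, and we use the following estimate.

\begin{lem}\label{kloost}
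Let $\xi\in N_0^{-1}\Z$ be positive. Let $\beta$ be a function on $\SL_2(\Z/N_0\Z)$ with $|\beta|\le1$, such that $\beta(\g)e(-\xi\g\tau)$ depends only on $\Gamma_\infty\g$. Then, for $r\ge1$, $0\le\epsilon\le1$ and $v=\Im\tau$,
$$\sum_{s:\ (r,s)=1}\beta(\g)\big(e(-\xi\g\tau)-e(-\xi\g\sigma)\big)(\Im\g\tau)^\epsilon\ll\xi^3\,r^{-4/3}\,e^{2\pi\xi/(r^2v)} .$$
The implied constant is independent of $\beta$, $\xi$, $r$ and $\epsilon$. It is uniform on compact subsets of $\HH\times\HH^-$, and also on the set $\sigma=\bar\tau$, $v\ge1$.
\end{lem}

\begin{proof}
We have $\g\tau=p/r-r^{-2}(\tau+s/r)^{-1}$. So the sum is $\sum_s\chi(s)f(s/r)$, where
$$f(t)=\bigg(e\Big(\frac\xi{r^2(\tau+t)}\Big)-e\Big(\frac\xi{r^2(\sigma+t)}\Big)\bigg)\Big(\frac v{r^2|\tau+t|^2}\Big)^\epsilon ,$$
and where $\chi(s)=\beta(\g)e(-\xi p/r)$ if $(r,s)=1$ and $\chi(s)=0$ otherwise. The function $\chi$ has period $N_0r$. By Poisson summation, the sum equals
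$$\frac1{N_0}\sum_{b\in\Z}\hat f\Big(\frac b{N_0}\Big)\sum_{s\bmod N_0r}\chi(s)\,e\Big(\frac{bs}{N_0r}\Big).$$
Split the inner sum according to the class of $\g$ modulo $N_0$, and detect the congruences on $p$ and $s$ by additive characters. It becomes a bounded combination of classical Kloosterman sums of modulus dividing $N_0r$. The greatest common divisor of the modulus and the argument paired with $p$ is $O(\xi)$. By Weil's bound, the inner sum is $O(\xi^{1/2}r^{2/3})$, uniformly in $b$.

The two exponentials in $f$ are at most $K=e^{2\pi\xi/(r^2v)}$ in absolute value. Their difference is $O\big(K\xi r^{-2}|\tau-\sigma|\,|\tau+t|^{-2}\big)$, and their first two derivatives are $O\big(K\xi^2r^{-2}|\tau+t|^{-2}\big)$. The last factor of $f$ is bounded, and so are its first two derivatives. Hence $\sum_b|\hat f(b/N_0)|\ll\|f\|_1+\|f''\|_1\ll K\xi^2r^{-2}$ in both ranges.
\end{proof}

\begin{lem}\label{poincare2}
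Let $h$ be a weakly holomorphic modular function for $\Gamma(N_0)$, and write $h(\tau)=\sum_\xi b_\g(\xi)e(-\xi\g\tau)$. Then, on $\HH\times\HH^-$,
$$h(\tau)=\langle h\rangle+\sum_{r\ge0}\bigg(\sum_s\sum_{\xi>0}b_\g(\xi)\big(e(-\xi\g\tau)-e(-\xi\g\sigma)\big)\bigg).$$
\end{lem}

\begin{proof}
Let $H_\epsilon(\tau,\sigma)$ be the series with the factor $(\Im\g\tau)^\epsilon$ inserted, and write $H_\epsilon(\tau)=H_\epsilon(\tau,\bar\tau)$. By Lemma~\ref{kloost}, $H_0(\tau,\sigma)$ is holomorphic, $H_0(\tau)$ is harmonic, and $H_\epsilon\to H_0$ locally uniformly as $\epsilon\to0$.

For $\epsilon>0$ the series converges absolutely, so the map $h\mapsto H_\epsilon$ commutes with $\SL_2(\Z)$. In the limit, so does $h\mapsto H_0$. By Lemma~\ref{kloost} again, the terms with $r>0$ have a sum that is bounded for $v\ge1$, uniformly in $\epsilon$. Thus $h-H_0(\tau)$ is a harmonic function on $\Gamma(N_0)\backslash\HH$ that is bounded at every cusp. It is therefore constant.

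It remains to show that $\langle H_0\rangle=0$. For $\epsilon>0$, the function $H_\epsilon(\tau)$ is a finite combination of Poincar\'e series, at the various cusps, formed from the functions $(e(-\xi\tau)-e(-\xi\bar\tau))v^\epsilon$. These functions integrate to zero over horizontal periods, and they are $O(v^{1+\epsilon})$ as $v\to0$. Unfolding gives $\langle H_\epsilon\rangle=0$. Near each cusp, $H_\epsilon$ is the sum of a term with zero mean on horocycles and a term bounded uniformly in $\epsilon$. Dominated convergence now gives $\langle H_0\rangle=0$. This proves the identity for $\sigma=\bar\tau$, and hence in general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If $x\in X_\g(a,m)$, then $m/a=\la_1^\g\in N_0^{-1}\Z$. So only finitely many pairs $(a,m)$ with $0<m\le m_{\max}$ occur, and each $X_\g(a,m)$ has bounded size. We have $Z_x(\tau_1)=Z$ and $Z_x(\sigma)=Z+\delta$, so the factor attached to $x$ is $E_2^*(Z,\delta)^{\mu(x)}$. For fixed $r$ we have $\delta=O(s^{-2})$, and the product over $s$ converges normally.

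Here $Y=v_1v_2$. If $r^2Y\ge2m_{\max}$ and $r\ge1$, then \eqref{good} holds for all $s$. By Lemma~\ref{lipschitz} and \eqref{Sdec}, the logarithm of the product over $s$ is
$$-\sum_{a,l}\ \sum_{m>0}\frac{q_2^{al}}l\sum_s\beta(\g,a,l,m)\big(e(-\xi\g\tau_1)-e(-\xi\g\sigma)\big),\qquad\xi=\frac{lm}a .$$
The coefficients $\beta(\g,a,l,m)$ are bounded and depend only on $\g$ modulo $N_0$. By Lemma~\ref{kloost}, the term indexed by $(a,l,m)$ is $O(l^2e^{-\pi alv_2}r^{-4/3})$. So the product over $r$ converges normally.

For $v_2$ large, this expansion holds for all $r\ge0$, and we may sum over $r$ first. Write $\phi_N=q_2^Nh_N(\tau_1)$. By Lemmas~\ref{allcusps} and~\ref{poincare2}, the product over $r$ equals
\begin{equation}\label{defect}
\exp\Big(-\sum_Nq_2^N\big(h_N-\langle h_N\rangle\big)\Big)=P\,\exp\Big(\sum_N\langle h_N\rangle\,q_2^N\Big).
\end{equation}
To compute $\langle h_N\rangle$, fix $a$ and $l$ with $al=N$, and fix a vector $x=ae_1'+\la_1e_1+\la_2e_2$ of $M^\vee$. The class of $x$ modulo $M\cap U$ contributes to $h_N(\tau)$ the function
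$$\frac{e(-l\la_2)}l\sum_{t\in\la_1+\Z}c(-at)(x)\,e(-lt\tau)=\frac{e(-l\la_2)}{la}\sum_{b=0}^{a-1}e(b\la_1)\,F\Big(\frac{l\tau+b}a\Big)(x).$$
Each translate of $F(\,\cdot\,)(x)$ on the right has mean $\langle F\rangle(x)$. Since $F(\tau+1)(x)=e(-a\la_1)F(\tau)(x)$, this mean vanishes unless $a\la_1\in\Z$. In that case $\sum_be(b\la_1)$ vanishes unless $\la_1\in\Z$. Therefore
$$\langle h_N\rangle=\sum_{al=N}\frac1l\sum_{x\in X_1(a,0)}\langle F\rangle(x)\,e(-l\la_2).$$
So the last exponential in \eqref{defect} is the inverse of the first infinite product in the theorem, which converges normally for $|q_2|<1$. The identity now follows from \eqref{kudla} by analytic continuation.
\end{proof}

\section{Examples}

{\bf 1.} Let $M$ be unimodular of signature $(2,2)$ and let $F=j-744$, so that $\Psi=j(\tau_2)-j(\tau_1)$. Then $I_0=-1$, and $\langle F\rangle=-24$ by \cite[\S9]{Bo98}. The product $P$ converges absolutely exactly when $v_1v_2>1$. Theorem~\ref{main2} gives, for all $\tau_1,\tau_2\in\HH$,
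$$\eta(\tau_2)^{24}\,\big(j(\tau_2)-j(\tau_1)\big)=\prod_{r\ge0}\prod_s\frac{1-e(\tau_2-\g\tau_1)}{1-e(\tau_2-\g\sigma)} .$$
For $\sigma=\bar\tau_1$, the coefficient of $q_2$ recovers Niebur's series \cite{Ni73} for $j(\tau_1)-720$.

{\bf 2.} Let $M$ be unimodular of signature $(26,2)$ and let $F=\eta^{-24}$. Consider frames with $e_1',e_2'\in M$. Then $\Lambda$ is a Niemeier lattice with $24h$ roots, and $I_0=h$, cf.\ \cite{Gr,Ku}. Normalize $\Psi$ so that $\kappa=1$ for one frame in which $\Lambda$ is the Leech lattice. In that frame, on all of $D$,
$$\Psi(w)=\eta(\tau_1)^{24}\prod_{x\in M/\pm1,\ Q(x)=1}E_{26}(t_x),$$
whereas $P$ converges absolutely only for $Y>1$.

For all the frames considered, $\la=0$ on $\cA$, and $\sum_\cA\mu(x)=24(h+1)$. Since $6\Phi_0(\g)\in\Z$, the ratio in Theorem~\ref{constants}(ii) is $1$. The Weyl vector of a Niemeier lattice belongs to the lattice, so $\varrho_\cF\in M$, and the ratio in (i) is $(-1)^{|\cW|}$. Thus the scalars asked for in Example 1.1 of \cite{Ku} are $\pm1$, and the sign is the parity of the number of walls crossed.

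{\bf 3.} Let $M$ be the sum of $\langle2\rangle$ and two hyperbolic planes, and let $\Psi$ be the multiple of the Siegel cusp form $\Delta_5$ considered in \cite{GN,Ku}. For $Q(x)>0$ we have $\mu(x)=1$ if $Q(x)=\frac14$, and $\mu(x)=0$ otherwise. Here $Y$ is the determinant of the imaginary part of the period matrix, and $P$ converges absolutely exactly when $Y>\frac14$. On the whole Siegel half-space,
$$\Psi=\kappa\,q_2^{1/2}\,\Psi_0\prod_{\substack{x\in(M^\vee\smallsetminus U^\perp)/\pm1\\ Q(x)=1/4}}\frac{1-\sqrt{t_x}}{1+\sqrt{t_x}}\;e^{2\sqrt{t_x}} .$$
For $\g=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ we have $\Phi_0(\g)=-\frac12$. Since $\mu(0)=10$, Theorem~\ref{constants}(ii) gives $e(-\frac54-\frac14)=-1$, which is the known value of the character of $\Delta_5$.

\section{Comparison}

It remains to prove Theorems~\ref{region} and~\ref{constants}. The first supplies a common region in which the products attached to different planes can be compared.

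\subsection{Proof of Theorem~\ref{region}}
We use the Hardy--Ramanujan--Rademacher asymptotics for the coefficients of $F$, cf.\ \cite{Zu}, \cite[\S5]{Bo95}, \cite[\S1.3]{Br}. Collect the terms that have the same Bessel function. The statement is then that, for every $R'>0$ and for $m=-Q(x)\to\infty$,
\begin{equation}\label{rade}
\mu(x)=2\pi i^{-k}\sum_{R\ge R'}A_R(x)\Big(\frac Rm\Big)^{n/4}I_{n/2}\big(4\pi\sqrt{Rm}\big)+O\big(e^{4\pi\sqrt{R'm}}\big).
\end{equation}
The sum is finite, and $I_{n/2}(t)\sim e^t/\sqrt{2\pi t}$.

The factors of $P$ with $Q(x)\ge0$ have bounded exponents. By \eqref{impair}, their product converges absolutely and locally uniformly on all of $D$.

For the other factors, work in the space $(e_2^\perp/\Q e_2)(\R)$, which has signature $(n-1,1)$. The vector $y=\Im w$ defines an element of this space, with $Q(y)=-Y$. Write the image of $x$ as $\alpha y/\sqrt Y+x'$, with $x'\perp y$. Then
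$$m=\alpha^2-Q(x'),\qquad|e(-(x,w))|=e^{-4\pi\alpha\sqrt Y}.$$
For $m>0$, \eqref{impair} shows that the condition $a_1>0$ is equivalent to $\alpha>0$.

Suppose that $Y>R(e_2)$, and choose $R'$ strictly between the two. By \eqref{rade}, $\mu(x)\ll e^{4\pi\alpha\sqrt{R'}}$. There are $O(T^n)$ classes $x$ with $m>0$ and $0<\alpha\le T$. So $P$ converges absolutely and locally uniformly. The region $Y>R(e_2)$ is connected, so \eqref{kudla} holds on it.

Suppose instead that $0<Y\le R=R(e_2)$. By periodicity, $A_R$ is a nonzero constant on some coset of a subgroup of finite index in $M^\vee\cap e_2^\perp$. For large $T$, the cylinder
$$T\le\alpha<2T,\qquad Q(x')\le T$$
contains $\gg T^{(n+1)/2}$ points of the image of this coset. At these points $\sqrt m=\alpha+O(1)$. So \eqref{rade}, with $R'$ slightly less than $R$, gives
$$|\mu(x)\,e(-(x,w))|\gg T^{-(n+1)/2}\,e^{4\pi\alpha(\sqrt R-\sqrt Y)}\ge T^{-(n+1)/2}.$$
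Each dyadic range of $\alpha$ thus contributes $\gg1$, and the sum diverges.\qed

\subsection{Frames with a common line}
We prove Theorem~\ref{constants}(i). Expanding $\Psi_0$, as in the last section of \cite{Ku}, turns \eqref{kudla} into
\begin{equation}\label{expanded}
\Psi(w)=\kappa(\cE)\,C\,e((\varrho_\cE,w))\prod_{\substack{x\in(M^\vee\cap e_2^\perp)/\Z e_2\\ x\succ_\cE0}}\big(1-e(-(x,w))\big)^{\mu(x)} .
\end{equation}
Here $C$ is the product of the numbers $|1-e(\la_2)|^{\mu(x)/2}$ over the nonzero $x\in(M^\vee\cap\Q e_2)/\Z e_2$. By Theorem~\ref{region}, the formula holds for $Y>R(e_2)$. This region and the constant $C$ are the same for $\cE$ and $\cF$.

If $\mu(x)\ne0$ and $x\notin\Q e_2$, then exactly one of $\pm x$ is positive in each frame. If also $Q(x)\le0$, then positivity means $\Im(x,w)<0$ in both frames. So the elements of $\cW$ satisfy $0<Q(x)\le m_{\max}$.

To prove that $\cW$ is finite, it suffices to bound its image in $e_2^\perp/\Q e_2$. Let $f_1$ be the first basis vector of $\cF$. For $x\in\cW$ we have $(x,e_1)\ge0\ge(x,f_1)$.

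Suppose first that $f_1\in U$. Then $f_1\equiv e_1$ modulo $\Z e_2$, so $(x,e_1)=0$ and $x_0$ is bounded. The coordinates $\la_1$ of $x$ in the two frames are $\le0$ and $\ge0$ respectively, and they differ by a linear function of $x_0$. So they are bounded too.

Suppose next that $f_1\notin U$. Since $Q(f_1)=0$ and $\Im(f_1,w)>0$, we have $(e_1,f_1)<0$ by \eqref{impair}. Let $x'$ be the component of $x$ orthogonal to $e_1$ and $f_1$. Then
$$Q(x)=Q(x')+\frac{(x,e_1)(x,f_1)}{(e_1,f_1)},$$
and both terms are nonnegative. This bounds $x$ when the integers $(x,e_1)$ and $(x,f_1)$ are both nonzero. If $(x,e_1)=0$, then $x_0$ is bounded and $\la_1\le0$, while the inequality $(x_0,f_1)+\la_1(e_1,f_1)\le0$ bounds $\la_1$ from below. The case $(x,f_1)=0$ is symmetric.

Now divide \eqref{expanded} by its analogue for $\cF$, using $1-e(z)=-e(z)(1-e(-z))$. We get
$$\frac{\kappa(\cE)}{\kappa(\cF)}=e\bigg((\varrho_\cF-\varrho_\cE,w)+\sum_{x\in\cW}\mu(x)\Big(\frac12+(x,w)\Big)\bigg).$$
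For $x\in e_2^\perp$, the function $(x,w)$ is affine in $(\tau_1,\tau_2,w_0)$, with constant term $(x,e_2')$. The right side is constant, so we may replace $w$ by $e_2'$. Since $(\varrho_\cE,e_2')=0$, this proves (i).

\subsection{Frames with a common plane}
We prove (ii). The transformation law of the generalized Dedekind functions \cite[Chapter VIII]{Sch} states that, for $r>0$,
\begin{equation}\label{dedekind}
\log\eta_{\la'}(\g\tau)=\log\eta_\la(\tau)+\mathbf 1_{\la=0}\log(r\tau+s)+\pi i\,\Phi_\la(\g).
\end{equation}
For $\la=0$ this is Dedekind's formula. Since $P^\g=P$ and $\Psi(w^\g)=j_\g^{\mu(0)/2}\Psi(w)$, we have
$$\frac{\kappa(\cE)}{\kappa(\cE^\g)}=j_\g^{-\mu(0)/2}\,e\Big(-\frac{I_0\,rQ(w_0)}{j_\g}\Big)\,\frac{\Psi_0^\g(\g\tau_1,w_0/j_\g)}{\Psi_0(\tau_1,w_0)} .$$
Let $w_0$ tend to $0$ along a generic line. By \eqref{dedekind}, each $x\in\cA^0$ contributes $e(\frac14\mu(x)\Phi_\la(\g))$. The class $x=0$ contributes in addition $j_\g^{\mu(0)/2}$, which cancels the first factor. From the definitions,
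$$G_\la(z,\tau)\sim e\big(\tfrac12B^*(\la)\big)\,(2\pi z)^{\mathbf 1_{\la=0}}\,\eta_\la(\tau)\qquad\text{as }z\to0 .$$
By \eqref{dedekind}, the quotient $G_{\la'}(z/j_\g,\g\tau_1)/G_\la(z,\tau_1)$ therefore tends to $e\big(\frac12(\Phi_\la(\g)+B^*(\la')-B^*(\la))\big)$. Taking the product over $\cA^+$ proves (ii).

\subsection{Arbitrary frames}
The first assertion of (iii) follows from the homogeneity of $\Psi$. Part (ii) determines the effect of every change of basis: if $r<0$ we exchange the two frames, and a matrix with $r=0$ is a product of two matrices with $r\ne0$.

Let $\cE$ and $\cF$ be any two frames, and let $U_\cF$ be the plane of $\cF$. Choose a primitive vector $f\in M\cap U_\cF$ orthogonal to the vector $e_2$ of $\cE$. There is an isotropic plane $U''$ containing $e_2$ and $f$. It is their span if they are independent, and $U_\cF$ otherwise. A step of type (i) leads from $\cE$ to a frame with plane $U''$. A change of basis then makes $f$ the second basis vector. Another step of type (i) leads, up to the choice of square root, to a frame $\cF^\g$ whose second basis vector is $f$. A last change of basis leads to $\cF$. All the arguments of $e(\,\cdot\,)$ in (i) and (ii) are rational, so (iii) follows.

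Finally, $q_2^{I_0}\Psi_0P$ takes the same value at $\varphi w$ in the frame $\varphi\cE$ as it does at $w$ in the frame $\cE$. So (iv) follows from \eqref{kudla}.\qed

\end{document}
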